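\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{hyperref}

\newcommand{\dd}{\textup{d}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bifurcations of pseudospherical surfaces]{Bifurcations of pseudospherical surfaces: \\ plane sections and normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brander and Tari showed that exactly five local bifurcations occur in generic 1-parameter families of pseudospherical surfaces. We give a short, self-contained proof. The surfaces are cut by parallel planes, and the Weierstrass preparation theorem is applied to the equation of the tangent line of a section. No recognition criteria are needed. The proof gives a polynomial normal form for each of the five families, including the two that are not families of wave fronts.
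\end{abstract}

\keywords{Bifurcations, frontals, normal forms, pseudospherical surfaces, wave fronts, wave maps.}
\subjclass[2020]{Primary 53A05; Secondary 53C43, 57R45}

\maketitle

\section{Introduction}

This paper is about the singularities of \emph{pseudospherical surfaces}, the maps $f$ into $\real^3$ that are associated to Lorentzian-harmonic maps $N$ into the 2-sphere. Such a surface has unit normal $N$, and Gauss curvature $-1$ wherever it is immersed. It is a \emph{wave front} where $(f,N)$ is an immersion.

Ishikawa and Machida \cite{IM} showed that the generic singularities are cuspidal edges and swallowtails. The main theorem of Brander and Tari \cite{BT} says that generic analytic 1-parameter families have exactly five local bifurcations. The cuspidal lips, beaks and butterfly are bifurcations of wave fronts \cite[Theorem 3.3]{BT}. The $2/5$-cuspidal edge and the Shcherbak surface are not \cite[Theorems 4.3, 4.4 and Remark 4.5]{BT}. We prove this theorem in a sharper form (Theorem \ref{thm:main}): at each singular point, a generic family is equivalent to
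\begin{equation}\label{eq:model}
(u,v)\longmapsto\Big(u,\ \int_0^v\lambda\,\dd v,\ \int_0^v P\lambda\,\dd v\Big),
\end{equation}
with $\lambda$ and $P$ as in Table \ref{table}. The last two families are studied in \cite{BT} through their singular sets and double point curves, without being reduced to normal forms.

\begin{table}[ht]
\begin{tabular}{llll}
Singularity & $\lambda$ & $P$ & Conditions\\
\hline
cuspidal edge & $v$ & $v$ & $k=1$, $b\ne0$\\
swallowtail & $v^2+u$ & $v$ & $k=2$, $b\ne0$, $c\ne0$\\
cuspidal lips $(+)$, beaks $(-)$ & $v^2\pm u^2+s$ & $v$ & $k=2$, $b\ne0$, $c=0$\\
cuspidal butterfly & $v^3+sv+u$ & $v$ & $k=3$, $b\ne0$, $c\ne0$\\
$2/5$-cuspidal edge & $v$ & $v^3+sv$ & $k=1$, $b=0$\\
Shcherbak surface & $v^2+uv+s$ & $v^2$ & $k=2$, $b=0$, $c\ne0$
\end{tabular}
\medskip
\caption{The normal forms. The parameter of the family is $s$. The integer $k$ and the functions $b$, $c$ are defined in \S\ref{sec:frame}.}
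\label{table}
\end{table}

The proof in \cite{BT} expresses each singularity by conditions on the Taylor coefficients of $N$. For wave fronts it then uses the recognition criteria of \cite{IS,IST,KRSUY}, the theory of parallels \cite{Arnold,Bruce} and the criteria for bifurcations in \cite{BTspherical}. The other two cases use theorems of Mond \cite{Mond} and Ishikawa \cite{IshRec}, a reduction of the 5-jet of $f$, and a separate analysis of double points. We use none of these. Apart from calculus, our tools are the Morse lemma with parameters, the Weierstrass preparation theorem and Sard's theorem.

In \S\ref{sec:basic} we describe generic families by the vanishing of a few functions attached to a moving frame. In \S\ref{sec:sections} we regard a plane section of $f$ as the envelope of its tangent lines, and reduce the equation of the tangent line to a polynomial of degree at most five. The main point is that this also works at a Shcherbak singularity, where the polynomial is a quintic with no linear term. The wave front cases are read off in \S\ref{sec:front} and the other two in \S\ref{sec:nonfront}. Examples of all of them are given in \S\ref{sec:examples}.

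Several ingredients come from earlier work. The frame and its structure equations are those of \cite{Brander} and \cite[\S5]{BT}, where the singularities of a single surface are described in these terms. Differentiating along the kernel of $\dd f$ is an idea from \cite{KRSUY}. The method of \S\ref{sec:sections}, which first normalizes the hypersurface swept out in $\real^4$ and then the time function on it, is Arnold's method for wave fronts \cite{Arnold}, and the wave front normal forms are his. We carry out the second step by the homotopy method \cite{Moser}. General deformation theories for frontals are due to Ishikawa \cite{Ish05} and to Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha \cite{MNO}. The latter authors classify the stable corank one frontals from $\mathbb C^3$ to $\mathbb C^4$, with no distinguished parameter. We need only the elementary prenormal form \eqref{eq:prenormal} that is used there.

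\section{Lorentzian-harmonic maps and generic families of pseudospherical surfaces}\label{sec:basic}

As in \cite{BT}, all maps are real analytic and all questions are local. We work near the origin $O$, and write $\langle g_1,\dots,g_l\rangle$ for the ideal generated by germs $g_1,\dots,g_l$.

\subsection{The adapted frame and the singular set}\label{sec:frame}

In null coordinates $(x,y)$, a map $N$ into $\SSS^2$ is harmonic if $N\times N_{xy}=0$. Its pseudospherical surface is defined by
\[
f_x=N\times N_x,\qquad f_y=-N\times N_y .
\]
Thus $f$ and $N$ have the same rank, and $f$ is a wave front exactly where $N_x$ and $N_y$ are both non-zero. In particular the $D_4^\pm$-singularities, which are wave fronts of rank zero, never occur \cite[Proposition 3.1]{BT}.

Suppose that $\dd N\ne0$ at $O$. Interchanging $x$ and $y$ only changes the sign of $f$, so we may assume $N_x\ne0$. By harmonicity $|N_x|$ does not depend on $y$, and we reparametrize $x$ so that $|N_x|=1$. Put $e_1=N\times N_x$ and $e_2=-N_x$. Since $(e_2)_y$ is parallel to $N$, there are functions $a,b,c$ with
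\begin{equation}\label{eq:frame}
\begin{aligned}
(e_1)_x&=ce_2,& (e_2)_x&=-ce_1+N,& N_x&=-e_2,& f_x&=e_1,\\
(e_1)_y&=-aN,& (e_2)_y&=-bN,& N_y&=ae_1+be_2,& f_y&=be_1-ae_2 .
\end{aligned}
\end{equation}
Equating mixed partial derivatives gives
\begin{equation}\label{eq:abc}
a_x=bc,\qquad b_x=-ac,\qquad c_y=a .
\end{equation}
The singular set is $a=0$, and $f$ fails to be a wave front where $a=b=0$. Define
\[
\eta=\partial_y-b\,\partial_x,\qquad \sigma_j=\eta^ja,\qquad \kappa=a_yb_{yy}-b_ya_{yy}.
\]
At singular points $\eta$ spans the kernel of $\dd f$. Let $k\le\infty$ be the least index with $\sigma_k(O)\ne0$. The first assertion of the next lemma is from \cite{Brander}.

\begin{lemma}\label{lem:null}
If $a=b=0$ at a point, then $a=b=0$ along the line $y=\mathrm{const}$ through it. Moreover, $\kappa$ is constant along this line.
\end{lemma}

\begin{proof}
By \eqref{eq:abc}, the function $\omega=b+ia$ satisfies $\omega_x=ic\omega$, so it vanishes along the line. Differentiating in $y$ and using $c_y=a$, we find that on the line $(\omega_y)_x=ic\,\omega_y$ and $(\omega_{yy})_x=ic\,\omega_{yy}$. The plane vectors $\omega_y$ and $\omega_{yy}$ rotate at the same rate, so their determinant is constant.
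\end{proof}

\subsection{Harmonic maps with prescribed data on two null lines}\label{sec:goursat}

In the chart $N=(W,1)/\sqrt{1+|W|^2}$, $W\in\real^2$, the harmonic map equation has the form $W_{xy}=Q(W,W_x,W_y)$ with $Q$ analytic. By differentiating it, we see that the $l$-jet of $W$ at a point is an analytic function of the pure derivatives $\partial_x^iW$, $\partial_y^iW$, $0\le i\le l$. The following is Picard's classical solution of the Goursat problem. For polynomial data it gives the jet realization theorem \cite[Theorem 2.4]{BT}.

\begin{lemma}\label{lem:goursat}
Let $\alpha(x)$ and $\beta(y)$ be analytic germs with $\alpha(0)=\beta(0)$, depending analytically on parameters. There is a unique analytic solution with $W(x,0)=\alpha(x)$ and $W(0,y)=\beta(y)$, and it is analytic in the parameters.
\end{lemma}

\begin{proof}
For $h$ bounded and holomorphic on a polydisc of radius $\rho$ in all the variables, put $W=\alpha(x)+\beta(y)-\alpha(0)+\int_0^x\int_0^yh$. The triple $(W,W_x,W_y)$ depends on $h$ with Lipschitz constant $O(\rho)$. For small $\rho$, the map $h\mapsto Q(W,W_x,W_y)$ is therefore a contraction of the ball $\sup|h|\le|Q(\alpha(0),\alpha'(0),\beta'(0))|+1$. Its fixed point gives a solution. The data determine the Taylor series, so the solution is real and unique.
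\end{proof}

Given functions $a(0,y)$, $b(0,y)$ and $c(x,0)$, we can integrate \eqref{eq:frame} along the two axes and apply the lemma. Hence \emph{these three functions can be prescribed freely}. Every other derivative of $a$, $b$ or $c$ is expressed by \eqref{eq:abc} through derivatives of lower order. By induction,
\begin{equation}\label{eq:triangular}
\sigma_j=\partial_y^ja+\big(\text{a polynomial in }\partial_y^ia,\ \partial_y^ib,\ \partial_x^ic,\ i<j\big).
\end{equation}

\subsection{Generic families and their classification}

From now on $N^s$ and $f^s$ depend on a parameter $s$, so that $a,b,c$ are functions of $(x,y,s)$. We call the family \emph{generic} at a singular point $O$ if $\dd N^0\ne0$ there and, in coordinates as in \S\ref{sec:frame}, the following hold.
\begin{enumerate}
\item[(G1)] The functions $\sigma_0,\dots,\sigma_{k-1}$, together with those of $b$ and $c$ that vanish at $O$, have linearly independent differentials at $O$.
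\item[(G2)] If $b(O)=0$, then $\kappa(O)\ne0$.
\end{enumerate}
The family is then generic at all nearby singular points. As in \cite[\S4]{BT}, these are transversality conditions in the space of jets of harmonic maps, as the next proof shows.

\begin{proposition}\label{prop:generic}
Every family $N^s$ has an analytic deformation $N^{s,\varepsilon}$, $\varepsilon\in\real^{18}$, on a neighbourhood $U$ of $O$, which for almost all small $\varepsilon$ is generic at every singular point of $U$.
\end{proposition}

\begin{proof}
The pure derivatives of $W$ identify the space of 4-jets of harmonic maps with $\real^{18}$. Add to the data $\alpha,\beta$ of the family arbitrary polynomials of degree at most four with a common constant term, and let $\varepsilon$ be the list of coefficients. The map that sends $(x,y,s,\varepsilon)$ to the 4-jet of $N^{s,\varepsilon}$ at $(x,y)$ is a submersion near the origin. By Sard's theorem, its restriction to almost every fixed $\varepsilon$ is transverse to any given finite collection of submanifolds \cite[Ch.~II, \S4]{GG}.

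The jets of rank zero have codimension four, so they are avoided. By symmetry it remains to consider the open set of jets with $N_x\ne0$. There $\sigma_0,\sigma_1,\sigma_2,\sigma_3,b,c$ are functions of the jet. They have independent differentials, by \eqref{eq:triangular} and the freedom in the data. Transversality to the zero sets of all subcollections of these six functions gives $k\le3$ and (G1).

At a point with $a=b=0$ we have $a_x=b_x=0$, so (G1) forces $(a_y,b_y)\ne(0,0)$. On such jets $a,b,\kappa$ also have independent differentials, and we require transversality to their zero set. By Lemma \ref{lem:null}, all three have zero $x$-derivative at a common zero. So transversality means that there is no common zero, which is (G2).
\end{proof}

Two families are \emph{equivalent} if they differ by analytic changes of coordinates in the source and target, depending analytically on $s$, and multiplication of $s$ by a non-zero constant.

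\begin{theorem}\label{thm:main}
Let $f^s$ be a family of pseudospherical surfaces that is generic at a singular point $O$.

{\rm (1)} The germ of the family is equivalent to \eqref{eq:model}, with $\lambda$ and $P$ given by the row of Table \ref{table} whose conditions hold at $O$.

{\rm (2)} At a $2/5$-cuspidal edge, the singular set of $f^0$ is a null curve. For $s\ne0$ the surface is an ordinary cuspidal edge, and it has a double point curve for exactly one sign of $s$. If $c(O)\ne0$, which excludes only isolated points of the null curve, the singular curve is timelike for one sign of $s$ and spacelike for the other.

{\rm (3)} At a Shcherbak singularity, the singular set of $f^0$ has a Morse singularity. One branch is a null curve and the other is transverse to both null directions. For one sign of $s$ there are two swallowtails. For the other sign there are none, and the cuspidal edges cross a regular sheet at two points, which are cusps of the double point curve.

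{\rm (4)} Every singularity in the table occurs in a generic family. The cuspidal edge and the swallowtail are stable, and the other five have codimension one.
\end{theorem}

At most three functions of $(x,y,s)$ can have independent differentials. So (G1) leaves exactly the possibilities in the last column of Table \ref{table}, and it remains to treat these.

\section{Plane sections and their tangent lines}\label{sec:sections}

\subsection{The sections}

Take $f^0(O)$ as the origin of $\real^3$ and the frame $(e_1,e_2,N)$ at $O$ as its basis. Let $u$ be the first component of $f^s$ and put $v=y$. Then $(u,v,s)$ are coordinates in the source, and
\begin{equation}\label{eq:prenormal}
f^s=(u,Y,Z),\qquad Z_v=PY_v,
\end{equation}
where $P=-N_2/N_3$ is the slope of the plane curve $v\mapsto(Y,Z)$.

\begin{lemma}\label{lem:dictionary}
{\rm (i)} $\langle Y_v,\dots,\partial_v^{j+1}Y\rangle=\langle\sigma_0,\dots,\sigma_j\rangle$ for all $j\ge0$, and $\langle Y_v,P_v\rangle=\langle a,b\rangle$.

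{\rm (ii)} If $b(O)=0$, then $Y_{vv}P_{vvv}-P_{vv}Y_{vvv}\ne0$ at $O$.

\noindent Both statements remain true after a change of the coordinate $v$ depending on $(u,s)$.
\end{lemma}

\begin{proof}
Let $r$ be the first component of $e_2$ divided by that of $e_1$, so $r(O)=0$. By \eqref{eq:frame} we have $u_y/u_x=b-ar$, and hence
\[
\partial_v=\eta+ar\,\partial_x,\qquad f_v=a(re_1-e_2),\qquad N_v=a(e_1-re_2)+2be_2 .
\]
Thus $Y_v$ is a unit times $a$, and $\partial_v\equiv\eta$ modulo $a$. The first equality follows by induction. Also $(Y_v,P_v)=(a,b)M$, where the matrix $M$ is an analytic function of the frame and $M(O)=\operatorname{diag}(-1,-2)$. This gives the second equality.

Suppose $b(O)=0$, and restrict to the curve $u=s=0$. On it $x=O(v^2)$. The $y$-derivative of the frame vanishes at $O$, so $M=M(O)+O(v^2)$. By Lemma \ref{lem:null}, $a$ and $b$ are divisible by $y$ when $s=0$. Therefore
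\[
(Y_v,P_v)=-\big(a(0,v,0),\,2b(0,v,0)\big)+O(v^3),
\]
and the determinant in (ii) equals $2\kappa(O)\ne0$.

A change of $v$ multiplies $\partial_v$ by a unit. This preserves the ideals in (i) and, as $Y_v=P_v=0$ at $O$ in (ii), multiplies the determinant by a non-zero number.
\end{proof}

\subsection{Reduction to a polynomial}

In the rest of this section we exclude the case $k=1$, $b(O)=0$, which is handled directly in \S\ref{sec:25}. Let $m$ be the order of $P(0,v,0)$ and put $n=k+m+1$. By Lemma \ref{lem:dictionary}, $Y(0,v,0)$ has order $k+1$, and either
\[
b(O)\ne0,\quad m=1,\quad n\in\{3,4,5\},\qquad\text{or}\qquad b(O)=0,\quad m=2,\quad n=5 .
\]
By the inverse function theorem, or the Morse lemma with parameters, we can choose $v$ so that $P=P_0\pm v^m$. Here the subscript $0$ denotes the value at $v=0$, a function of $(u,s)$. After the change of target coordinates $(Y,Z)\mapsto(Y-Y_0,\ \pm(Z-Z_0-P_0(Y-Y_0)))$, we have $P=v^m$, and $Y=Z=0$ at $v=0$.

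Let $z=(u,\bar Y,\bar Z,s)$ be the coordinates on the target $\real^4$ of the map $(f^s,s)$. The tangent line of a section has the equation $F=0$, where
\[
F(v,z)=\bar Z-Z-v^m(\bar Y-Y),\qquad F_v=mv^{m-1}(Y-\bar Y).
\]
So the graph of $(f^s,s)$ is the set $F=F_v/v^{m-1}=0$. The function $F(v,0)$ has order $n$. Write $F=\sum F_i(z)v^i$ and $\lambda_j=\partial_v^{j+1}Y(u,0,s)$. Then $F_0=\bar Z$ and $F_m=-\bar Y$, each $F_{m+1+j}$ is a non-zero constant times $\lambda_j$, and $F_1=0$ if $m=2$.

The model for $F$ is
\[
H=v^n+\sum_{i\in I}t_iv^i,\qquad
I=\begin{cases}\{0,\dots,n-2\}&\text{if }m=1,\\ \{0,2,3,4\}&\text{if }m=2.\end{cases}
\]
We regard the $t_i$ as coordinates on $\real^4$, completed by further coordinates $w$ if $n<5$. Put $K=H_v/v^{m-1}$ and $\Gamma=\{H=K=0\}\subset\real\times\real^4$, and let $\pi:\Gamma\to\real^4$ be the projection. The equations of $\Gamma$ express $t_m$ and $t_0$ as polynomials in the other variables. These polynomials vanish at $v=0$, and differentiating the equations gives
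\begin{equation}\label{eq:pi}
\partial_v(-mt_m)=K_v,\qquad \partial_v(mt_0)=v^mK_v .
\end{equation}
So these two components of $\pi$ are the integrals in \eqref{eq:model}, with $\lambda=K_v$ and $P=v^m$.

\begin{lemma}\label{lem:poly}
There are functions $t_i(z)$, $i\in I$, vanishing at $0$, and a change of variable $\tilde v(v,z)$, such that $F$ is a unit times $H(\tilde v,t(z))$. If $m=2$, then $\tilde v(0,z)=0$. Furthermore:

{\rm (i)} At $0$, the $\dd t_i$ are independent, and for each $l\in I$ the $\dd t_i$ with $i\le l$ span the same space as the $\dd F_i$ with $i\le l$.

{\rm (ii)} In any target coordinates $(t,w)$ extending $t$, the map $(f^s,s)$ is $\pi$, up to a diffeomorphism of the source.
\end{lemma}

\begin{proof}
As $F(v,0)$ has order $n$, the Weierstrass preparation theorem \cite[Ch.~IV, \S2]{GG} writes $F$ as a unit times $\sum_{i\le n}\gamma_i(z)v^i$, with $\gamma_n=1$ and $\gamma_i(0)=0$ for $i<n$. If $m=1$, translate $v$ to remove the term in $v^{n-1}$. If $m=2$, the identity $F_v(0,z)=0$ shows that $\gamma_1=-5\delta\gamma_0$ for some function $\delta(z)$. Substitute $v=\tilde v/(1+\delta\tilde v)$ and clear denominators. The result, $\sum\gamma_i\tilde v^i(1+\delta\tilde v)^{5-i}$, has no linear term, and its leading coefficient is a unit, by which we divide.

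In both cases $F=V\cdot H(\tilde v,t)$ with $V$ a unit. Differentiating in $z$ at $z=0$ gives
\[
\sum_i v^i\,\dd F_i=V(v,0)\sum_{i\in I}\tilde v(v,0)^i\,\dd t_i+O(v^{n+m-2}).
\]
Since $\max I=n+m-3$, this is an invertible triangular relation between the $\dd F_i$ and the $\dd t_i$, $i\in I$.

For (i), it remains to see that the $\dd\lambda_j$ with $m+1+j\in I$ are independent. We use Lemma \ref{lem:dictionary}(i) and (G1). If $m=1$, then $j\le k-2$. The functions $\partial_v^{j+1}Y$ for these $j$ have independent differentials with no $\dd v$ component, as required. If $m=2$, then $j\le1$, and $\langle v,\lambda_0,\lambda_1\rangle=\langle b,\sigma_0,\sigma_1\rangle$ is the maximal ideal.

Finally, the change of variables maps $\{F=F_v=0\}$ onto $\{H=H_v=0\}$. For $m=1$, these sets are the graph of $(f^s,s)$ and $\Gamma$. For $m=2$, the graph and $\Gamma$ are the closures of their parts with $v\ne0$. This proves (ii).
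\end{proof}

\subsection{Normalizing the parameter}

The parameter $s$ is now some function of $(t,w)$. We simplify it by symmetries of $\pi$. Let $I'=\{i\in I: i\le n-2\}$, let $J=\langle t_i: i\in I'\rangle$, and let $\mm$ be the maximal ideal of germs on $(\real^4,0)$.

\begin{lemma}\label{lem:time}
Let $g=\sum_{i\in I'}h_it_i$ with $h_{n-2}(0)\ne0$. There is a diffeomorphism $\Phi$ of $(\real^4,0)$ that preserves $w$, lifts through $\pi$ to a diffeomorphism of $(\Gamma,0)$, and satisfies $g\circ\Phi=\pm t_{n-2}$.
\end{lemma}

\begin{proof}
\emph{Vector fields that lift.} Suppose that $R=\sum_{i\in I}\rho_i(t)v^i$ vanishes at $t=0$ and equals $AH+BK$ for polynomials $A$ and $B$. The field $\zeta=\sum\rho_i\,\partial/\partial t_i$ satisfies $\zeta H=R$. Differentiating in $v$ gives $v^{m-1}\zeta K=BK_v$ on $\Gamma$. If $m=2$, then $K_v=3t_3$ at $v=0$, so $v$ divides $B$ on $\Gamma$. In both cases $\zeta-(B/v^{m-1})\partial_v$ is analytic along $\Gamma$ and annihilates $H$ and $K$ there, so it is a lift of $\zeta$. The lift vanishes at $0$, because $\zeta(0)=0$ and $\pi^{-1}(0)=\{0\}$.

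\emph{There are enough of them.} For each $j$ with $n-2-j\in I'$ we choose such a polynomial $R_j$. Unless $(m,j)=(2,1)$, let $R_j$ be the remainder of
\[
v^j(nH-vH_v)=\sum_{i\in I}(n-i)t_iv^{i+j}
\]
on division by $v^{m-1}H_v$. Only powers $v^i$ with $i\in I$ occur in it. The quotient has coefficients in $\mm$, and the coefficients of the divisor in degrees $\le n-2$ lie in $J$. So, in these degrees, $R_j$ agrees with the displayed sum modulo $\mm J$. For $(m,j)=(2,1)$, take
\[
R_1=(2t_2-3t_3v)K=-15t_3v^4+(10t_2-12t_3t_4)v^3+(8t_2t_4-9t_3^2)v^2+4t_2^2,
\]
which agrees with $10t_2v^3$ modulo $\mm J$ in degrees $\le3$.

For any of these fields, $\zeta g\equiv\sum_{i\in I'}h_i(0)\rho_i$ modulo $\mm J$. Hence the field $\zeta_j$ defined by $R_j$ satisfies
\begin{equation}\label{eq:zeta}
\zeta_jg\equiv d_j\,h_{n-2}(0)\,t_{n-2-j}+\big(\text{a linear form in the }t_i,\ i<n-2-j\big)\pmod{\mm J},
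\end{equation}
where $d_j>0$ does not depend on $g$.

\emph{The homotopy.} Change the sign of $g$ if necessary so that $h_{n-2}(0)>0$, and put $g_\tau=(1-\tau)t_{n-2}+\tau g$. Apply \eqref{eq:zeta} to $g$ and to $t_{n-2}$. It gives $\zeta_jg_\tau=\sum_{i\in I'}C_{ji}t_i$, with a matrix $C$ that is affine in $\tau$ and is invertible at the origin for $0\le\tau\le1$. Since $t_{n-2}-g\in J$, there are functions $\varphi_j$, analytic near $\{0\}\times[0,1]$, with $\sum\varphi_j\zeta_jg_\tau=t_{n-2}-g$. The flow $\Phi_\tau$ of $\sum\varphi_j\zeta_j$ fixes $0$, preserves $w$ and lifts to $\Gamma$. By construction $g_\tau\circ\Phi_\tau$ does not depend on $\tau$. Take $\Phi=\Phi_1$.
\end{proof}

\section{Bifurcations in the wave front case}\label{sec:front}

We prove Theorem \ref{thm:main}(1) when $b(O)\ne0$, so that $m=1$. In each case we find target coordinates as in Lemma \ref{lem:poly}(ii) in which $s$ is explicit. Then \eqref{eq:pi} gives the normal form, with $\lambda=H_{vv}$, up to constant rescalings.

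When $k\ge2$, the differential $\dd\lambda_0$ at $O$ is a non-zero multiple of $\dd a$. As $\eta a(O)=0$ and $a_x=bc$, Lemma \ref{lem:poly}(i) shows that, at the origin,
\begin{equation}\label{eq:ds}
\dd s\notin\operatorname{span}(\dd t_0,\dd t_1),\qquad
\dd s\in\operatorname{span}(\dd t_0,\dd t_1,\dd t_2)\iff c(O)=0 .
\end{equation}

\subsection{The stable singularities}

If $k=1$, we take $w=(u,s)$ and get $\lambda=6v$, the cuspidal edge. If $k=2$ and $c(O)\ne0$, we can take $w=s$ by \eqref{eq:ds}. We get $\lambda=12v^2+2t_2$, the swallowtail.

In these two cases (G1) was needed only to know that $\dd a\ne0$, which is automatic. So every 1-parameter deformation of these germs through pseudospherical surfaces is equivalent to a constant one, that is, they are stable.

\subsection{The cuspidal butterfly}

If $k=3$, then $c(O)\ne0$ and $J=\mm$. By \eqref{eq:ds}, Lemma \ref{lem:time} applies to $g=s$. We may thus assume $t_3=\pm s$, and then $\lambda=20v^3\pm6sv+2t_2$.

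\subsection{The cuspidal lips and beaks}

Let $k=2$ and $c(O)=0$. By (G1), the set $\sigma_0=\sigma_1=0$ is a regular curve with coordinate $c$. On $\Gamma$ it is the curve $H_{vv}=H_{vvv}=0$, which $\pi$ maps diffeomorphically onto the $w$-axis. The derivative of $s$ along its tangent vector $\nabla\sigma_0\times\nabla\sigma_1$ is
\[
\frac{\partial(\sigma_0,\sigma_1)}{\partial(x,y)}=(\partial_x\sigma_0)(\eta\sigma_1)-(\eta\sigma_0)(\partial_x\sigma_1)=bc\,\sigma_2,
\]
and this has a simple zero at $O$. We can therefore choose $w$ so that $s=\pm w^2+g$ with $g\in J$. By \eqref{eq:ds}, Lemma \ref{lem:time} applies to $g$. After changing the sign of $s$ if necessary, we get $t_2=s\pm w^2$ and $\lambda=12v^2+2(s\pm w^2)$.

\section{Bifurcations in the non-wave front case}\label{sec:nonfront}

Now let $b(O)=0$. We prove the rest of Theorem \ref{thm:main}(1), together with (2) and (3). By Lemma \ref{lem:null}, $a$ and $b$ vanish on the line $y=s=0$. Their differentials are independent, so
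\begin{equation}\label{eq:line}
\langle Y_v,P_v\rangle=\langle a,b\rangle=\langle y,s\rangle .
\end{equation}
If this ideal is written as $\langle v,g(u,s)\rangle$, then $g$ divides $s$ and $g(0)=0$, so $g$ is a unit times $s$. We use this observation in both cases.

\subsection{The $2/5$-cuspidal edge}\label{sec:25}

Let $k=1$. By the Morse lemma with parameters, and a change $Y\mapsto\pm(Y-Y_0)$, we may assume $Y=v^2$. As $Z_v=2vP$, we can write
\[
Z=Z_{\rm even}(u,v^2,s)+v^3h(u,v^2,s).
\]
The odd part of $P$ is $(v^3h)_v/2v$. The ideal \eqref{eq:line} is thus $\langle v,h(u,0,s)\rangle$, and so $h=sA(u,s)+YB(u,Y,s)$ with $A$ a unit. Lemma \ref{lem:dictionary}(ii) says that $P_{vvv}(O)\ne0$, so $B$ is a unit too. Choose the sign of $s$ so that $q=B/A$ is positive. The new coordinates
\[
\tilde v=q^{1/2}v,\qquad \tilde Y=qY,\qquad \tilde Z=q^{3/2}(Z-Z_{\rm even})/A
\]
bring the family to the form $(u,\tilde v^2,\tilde v^5+s\tilde v^3)$. This is the form in Table \ref{table}, up to rescaling.

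For $s\ne0$ it has an ordinary cuspidal edge along $\tilde v=0$, and its double points are given by $\tilde v^2=-s$. Since $a_y(O)\ne0$, the singular set of $f^0$ is the null line $y=0$. The singular curve of $f^s$ has tangent vector $(a_y,-a_x)$, on which the Lorentz metric $\dd x\,\dd y$ takes the value $-a_ybc$. By \eqref{eq:line}, $b$ is a unit times $s$ on $a=0$. So this value changes sign with $s$ when $c(O)\ne0$. By (G1), the zeros of $c$ on the null line are isolated. This proves (2).

\subsection{The Shcherbak surface}

Let $k=2$, so that $m=2$. The ideal \eqref{eq:line} is $\langle v,\lambda_0\rangle$, and hence $F_3$ is a unit times $s$. The axis $t_0=t_2=t_3=0$ is the set where $F$ vanishes to order at least four at $v=0$. So $s$ vanishes on this axis, that is, $s\in J$. By Lemma \ref{lem:poly}(i), $\dd s\notin\operatorname{span}(\dd t_0,\dd t_2)$. Lemma \ref{lem:time} now gives $t_3=\pm s$, and
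\[
\lambda=K_v=15v^2+8t_4v\pm3s .
\]
After rescaling, $\lambda=v^2+uv+s$ and $P=v^2$. This completes the proof of (1).

We turn to (3). For $s=0$, the function $a$ is divisible by $y$, and by \eqref{eq:abc} its 2-jet is $y(b_yc\,x+\frac12a_{yy}\,y)$. Both coefficients are non-zero, since $c\ne0$ and $\kappa=-b_ya_{yy}\ne0$ at $O$. This gives the statement about the branches.

The rest is a computation with the normal form. By \S\ref{sec:front}, the swallowtails for $s\ne0$ are the points where $\lambda=\lambda_v=0$, that is, $(u,s)=(-2v,v^2)$. There are two for $s>0$ and none for $s<0$.

A singular point $(u,v_1)$ has the same image as $(u,v_2)$, where $v_2=v_1+l$ and $l\ne0$, if and only if
\[
\int_{v_1}^{v_2}\lambda\,\dd v=\int_{v_1}^{v_2}v^2\lambda\,\dd v=0 .
\]
Put $v=v_1+l\theta$. The first equation says that $\lambda=l^2\theta(\theta-\frac23)$, and the second then becomes $v_1/18+l/30=0$. So $v_2=-\frac23v_1$, the roots of $\lambda$ are $v_1$ and $-\frac19v_1$, and
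\[
(u,s)=\big(-\tfrac89v_1,\,-\tfrac19v_1^2\big).
\]
There are two such points for $s<0$ and none for $s>0$. At each of them, the surface has a cuspidal edge at $v_1$ and is regular at $v_2$. We have $f_u=(1,v^2/2,v^4/4)$, and the determinant of $f_u(v_1)$, $f_u(v_2)$ and $(0,1,v_2^2)$ is $(v_1^2-v_2^2)^2/4\ne0$. So the regular sheet is transverse to the edge, and cuts the other sheet in an ordinary cusp. This proves (3).

\section{Construction of the bifurcations}\label{sec:examples}

By \S\ref{sec:goursat}, a family is specified by the data $(a(0,y),\,b(0,y),\,c(x,0))$. The derivatives below are evaluated at $O$, using \eqref{eq:abc} and $\sigma_1=a_y-b^2c$.

\begin{example}
For the data $(y^2+s,\,1,\,\pm x)$ we have $\dd a=\dd s$, $\dd c=\pm\dd x$, $\partial_y\sigma_1=2$ and $\sigma_2=2\pm1$. The family is generic, with $k=2$ and $c=0$. For $s=0$ the 2-jet of $a$ is $y^2\pm x^2/2$, so the two signs give the cuspidal lips and the cuspidal beaks.
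\end{example}

\begin{example}
Take $b(0,y)=c(x,0)=1$. By \eqref{eq:triangular}, we can choose a cubic $a(0,y)$, depending on $s$, so that $(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=(0,s,0,1)$ at $x=y=0$. The derivatives of $(\sigma_0,\sigma_1,\sigma_2)$ along $\partial_x$, $\partial_s$ and $\eta$ are $(1,*,*)$, $(0,1,0)$ and $(0,0,1)$. This is a generic family with a cuspidal butterfly.
\end{example}

\begin{example}
For the data $(y^2+s,\,y,\,1)$ we have $\dd a=\dd s$, $\dd b=\dd y$, $\partial_x\sigma_1=1$, $\sigma_2=2$ and $\kappa=-2$. This is a generic family with a Shcherbak singularity. It contains cuspidal edges and swallowtails, and it has the $2/5$-cuspidal edge bifurcation at the points $(x,0,0)$ with $x\ne0$ small.
\end{example}

So all the entries of Table \ref{table} occur. The codimension of a singularity, in the sense of \cite[\S4]{BT}, is the least number of parameters for which a family through it can be transverse to its stratum in the jet space. For the five bifurcations one parameter suffices, by (G1). A single surface is never transverse, because the stratum is defined either by three equations, or by $a=b=0$, where $a_x=b_x=0$. Hence all five have codimension one. This proves (4), and completes the proof of Theorem \ref{thm:main}. \qed

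\end{document}
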